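\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dbar}{\bar d}
\newcommand{\din}{d^{in}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\score}{\operatorname{sc}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\pfail}{p_{\mathrm{fail}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par\smallskip}

\title{Personalized PageRank Estimation with Small Teleport Probability:\\ A Faster Bidirectional Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a faster algorithm for estimating Personalized PageRank (PPR) from a source to a target in a directed graph with $n$ nodes and average degree $\dbar$. For relative error $\epsilon$, threshold $\delta$ and teleport probability $\alpha$, the bidirectional estimator of Lofgren, Banerjee and Goel takes time $O(\sqrt{\dbar/\delta}/(\alpha\epsilon))$ on a random target. For $\epsilon\ge n^{-1/2}$ we reduce this to $\epsilon^{-1}\sqrt{(\dbar+1/\alpha)/(\alpha\delta)}$ times a polylogarithm of $1/\alpha$, with a further saving of up to $\epsilon^{-1/2}$ when $\delta>1/n$. We also prove lower bounds that match up to a polylogarithm of $1/\alpha$. At the usual threshold $\delta=1/n$, they apply to all degrees from $2$ to a constant fraction of $n$, once $\alpha^4\epsilon^2n$ exceeds a constant.
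\end{abstract}

\section{Introduction}

Personalized PageRank $\pi_s(t)$ measures how relevant a node $t$ is to a node $s$, using random walks of expected length $1/\alpha$. Taking $\alpha$ small lets the measure see long-range structure, but makes it more expensive to compute. We study the \emph{PPR estimation problem}: given
\begin{itemize}
\item a directed graph with $n$ nodes, $m$ edges and average degree $\dbar=m/n$,
\item a source $s$ and a target $t$,
\item a relative error $\epsilon$, a threshold $\delta$ and a failure probability $\pfail$,
\end{itemize}
return a number $\hat\pi_s(t)$ that, with probability at least $1-\pfail$, satisfies
\begin{equation}\label{eq:goal}
|\hat\pi_s(t)-\pi_s(t)|\le\epsilon\max\{\pi_s(t),\delta\}.
\end{equation}
The guarantee must hold for every pair. Running time is averaged over a uniformly random target.

Lofgren, Banerjee and Goel \cite{LBG} combine reverse pushes from $t$ with random walks from $s$. Their algorithm, \texttt{Bidirectional-PPR}, has average running time
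\begin{equation}\label{eq:old}
O\left(\frac{1}{\alpha\epsilon}\sqrt{\frac{\dbar}{\delta}}\sqrt{\log(1/\pfail)}\right).
\end{equation}
For constant $\alpha$ and $\epsilon$, Bertram et al.~\cite{BJTWY} showed that this is optimal in the adjacency-list model, unless plain Monte Carlo or reading the whole graph is cheaper. The dependence on $\alpha$ has recently been improved for undirected graphs \cite{CWY,LXYZ}. For directed graphs, \eqref{eq:old} is the best average-case bound of this form that we know of. We replace it by
\begin{equation}\label{eq:Q}
Q=\frac1\epsilon\sqrt{\frac{\kappa\,(\dbar+1/\alpha)}{\alpha\delta}},
\qquad\text{where}\quad
\kappa=\max\left\{\epsilon,\ \min\left\{1,\frac1{n\delta}\right\}\right\}\le1 .
\end{equation}
Note that $\kappa=1$ when $\delta\le1/n$.

The algorithm rests on two ideas. The first is to stop the reverse pushes a factor $1/\alpha$ early, and afterwards to scan the in-edges of a node only when forward walks have confirmed that the node matters. The difficulty is to choose which nodes to check. A node can matter even though its edges into the explored set carry little probability, because walks return to it many times. We give a short random experiment that selects nodes in proportion to their expected number of returns. The second idea is that the explored nodes need only be labelled with their value up to a constant factor. Walks that branch when they reach a larger label then give an unbiased estimate with small variance.

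The results have two limitations. First, our time bound has a factor $\log(1/\pfail)$ in place of its square root, and a polylogarithm of $1/\alpha$ that we have not optimized. One can always run the better of the two algorithms, and we make no claim about practical speed. Second, when $\dbar<1/(10\alpha)$, our lower bound requires $Q$ to lie between about $\alpha^{-2}$ and $\alpha n$. We do not determine the complexity for such sparse graphs outside this range.

\medskip\noindent\textbf{Contributions:}
\begin{itemize}
\item A new estimator, \texttt{Branching-PPR} (Section~\ref{sec:est}), with average time $Q\log^{O(1)}(1/\alpha)\log(1/\pfail)$ for $\epsilon\ge n^{-1/2}$. Apart from the logarithms, this beats \eqref{eq:old} by a factor of order $\sqrt{\min\{\dbar,1/\alpha\}/\kappa}$. No logarithm of $n$ or $1/\delta$ appears.
\item Matching lower bounds (Section~\ref{sec:lower}):
\begin{itemize}
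\item $\Omega(Q)$ when $\dbar\ge1/(10\alpha)$, throughout the range from about $\dbar$ to $m$.
\item $\Omega(Q/\log^2(1/\alpha))$ for sparser graphs, in the range given above. Thus the linear dependence on $1/\alpha$ cannot be improved by a polynomial factor on sparse directed graphs.
\end{itemize}
\end{itemize}

\section{Preliminaries}

Throughout, $\alpha,\epsilon\le1/2$, $\delta\le1$ and $\pfail\le1/3$. Let $W$ be the transition matrix of the graph, which may be weighted, and let $P=(1-\alpha)W$. A \emph{walk} stops at each step with probability $\alpha$ and otherwise moves according to $W$. The value $\pi_s(t)$ is the probability that a walk from $s$ stops at $t$.

Let $\Phi=(I-P)^{-1}$, so that $\Phi(v,u)$ is the expected number of visits to $u$ by a walk from $v$. We write $\Phi(v,A)=\sum_{u\in A}\Phi(v,u)$. Then $\pi_v(u)=\alpha\Phi(v,u)$, $\Phi(v,V)=1/\alpha$ and $\Phi(v,v)\ge1$.

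As in \cite{LBG}, it takes constant time to sample a step of a walk or to read an in-edge with its weight. Arithmetic, sampling a real number and hash-table operations also have unit cost.

We use the \texttt{Approx-Contributions} algorithm of Andersen et al.~\cite{ABCHMT} (see also \cite{LG}). Given $t$ and $r_{\max}$, it returns sparse nonnegative vectors $p^t$ and $r^t$ with $\max_u r^t(u)\le r_{\max}$ and
\begin{equation}\label{eq:push}
\pi_v(t)=p^t(v)+\sum_u\pi_v(u)r^t(u)\qquad\text{for all }v.
\end{equation}
It takes time $O\bigl(1+\sum_v(1+\din(v))\pi_v(t)/(\alpha r_{\max})\bigr)$.

\section{PageRank Estimation}\label{sec:est}

We first describe the algorithm, then prove its accuracy, and then bound its running time.

\head{The \texttt{Branching-PPR} Algorithm}

Set
\[
r=\epsilon\sqrt{\delta(1+\alpha\dbar)/\kappa},\qquad J=\lceil\log_2(1/\alpha)\rceil,\qquad h=\Theta(J^2),
\]
where $h$ is an even integer and its implied constant is sufficiently large. We run \texttt{Approx-Contributions} with $r_{\max}=r/\alpha$, and put $b=\alpha r^t/r$ and $g=\Phi b$. By \eqref{eq:push},
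\begin{equation}\label{eq:g}
\pi_v(t)=p^t(v)+r\,g(v),\qquad 0\le b\le1,\qquad g=b+Pg\le1/\alpha .
\end{equation}
So $g(v)$ is the expected sum of $b$ along a walk from $v$, and it remains to estimate $g(s)$.

Each node has a level $\lev(v)\in\{0,\dots,J\}$, initially $0$. The aim is to make $2^{\lev(v)}$ comparable to $\max\{1,g(v)\}$. Let $S_k=\{v:\lev(v)\ge k\}$, so that $S_{J+1}=\emptyset$. Levels are assigned in stages $k=J,\dots,1$. When a node receives a level, we scan its in-edges once. This lets us maintain, for every $u$, the list of its out-neighbors of each positive level, and its \emph{score}
\[
\score(u)=b(u)+\sum_{w\in S_1}P(u,w)2^{\lev(w)}\le3/\alpha .
\]

A \emph{particle of type $j$} starts at a node outside $S_{j+1}$. It follows a walk, and disappears when the walk stops or would enter $S_{j+1}$. On each visit to a node $u$, including its start, it independently produces
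\begin{itemize}
\item a Poisson number of \emph{hits}, with mean $b(u)/2^j$;
\item for each $w\in S_{j+1}$, a Poisson number of \emph{children}, with mean $P(u,w)2^{\lev(w)-j}$. These are particles of type $\lev(w)$ starting at $w$.
\end{itemize}
The \emph{size} of this process is its total number of particles, visits and hits. At the end of each stage we build alias tables \cite{Walker} for the new lists, in linear time. The process can then be simulated in $O(J)$ time per unit of size.

\medskip\noindent\textbf{Algorithm 1: \texttt{Sample}$(v,k,n_0)$}, for $v\notin S_{k+1}$.
\begin{enumerate}
\item Run $n_0$ independent particles of type $k$ from $v$, with all their descendants.
\item If the total size exceeds $40000\,n_0J/\alpha$, abort and return $0$.
\item Otherwise return $2^k/n_0$ times the total number of hits.
\end{enumerate}

\noindent\textbf{Algorithm 2: \texttt{Probe}$(u,x)$}, for $x>0$.
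\begin{enumerate}
\item Draw $\xi$ uniformly from $(0,1]$ and let $K=\lceil\xi/x\rceil$. If $K>1/\alpha$, fail.
\item Run a walk from $u$. Let $i$ be its number of visits to $u$ so far, starting with $i=1$.
\item Succeed as soon as $i=K$. Fail if the walk stops first, or if its next step would bring the total number of steps above $i/(\alpha K)$.
\end{enumerate}

\noindent\textbf{Algorithm 3: \texttt{Branching-PPR}$(s,t)$}. Here $C$ is a large absolute constant.
\begin{enumerate}
\item Compute $p^t$ and $b$.
\item For $k=J,\dots,1$, perform \emph{stage $k$}. Reset all nodes to untested, with $\last(u)=0$. While some untested $u$ has $\lev(u)=0$ and $\score(u)>2\last(u)$, perform a \emph{round} at $u$:
\begin{enumerate}
\item Set $\last(u)=\score(u)$ and run \texttt{Probe}$(u,\score(u)/2^k)$ independently $128h^2$ times.
\item If any probe succeeds, \emph{test} $u$ by calling \texttt{Sample}$(u,k,1000J)$ independently $h$ times. If at least half the results are at least $2^k$, \emph{accept} $u$: set $\lev(u)=k$ and scan its in-edges.
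\end{enumerate}
\item Let $n_1=\lceil CJ(1+r/(\epsilon\delta))\rceil$ and $\tilde\pi=p^t(s)+r\cdot\texttt{Sample}(s,\lev(s),n_1)$.
\item Let $\lambda=\min\{1,\epsilon+2\tilde\pi/\delta\}$ and $n_2=\lceil CJ\lambda(\lambda+r/\delta)/\epsilon^2\rceil$.
\item Return $p^t(s)+r\cdot\texttt{Sample}(s,\lev(s),n_2)$.
\end{enumerate}
The final estimate is the median of $O(\log(1/\pfail))$ independent runs of Algorithm 3.

\head{Accuracy Analysis}

\begin{theorem}\label{thm:acc}
For every graph, source $s$ and target $t$, the estimate of \texttt{Branching-PPR} satisfies \eqref{eq:goal} with probability at least $1-\pfail$.
\end{theorem}

The levels need not all be correct. It is enough that a walk from $s$ rarely meets a wrong one, and this is what keeps $\log n$ out of the running time. A node $v$ is
\begin{itemize}
\item \emph{missed in stage $k$} if $g(v)>8\cdot2^k$ and $v\notin S_k$ at the end of that stage;
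\item \emph{false} if $\lev(v)\ge1$ and $g(v)<2^{\lev(v)}/16$.
\end{itemize}
For $0\le k\le J$, let $M_k$ be the set of nodes missed in some stage above $k$, and let $F_k$ be the set of false nodes of level above $k$. These sets are determined before stage $k$ begins. By definition, and by \eqref{eq:g} when $j=J$,
\begin{equation}\label{eq:notmissed}
g(u)\le16\cdot2^j\qquad\text{whenever }j\ge k\text{ and }u\notin S_{j+1}\cup M_k .
\end{equation}
Call $v$ \emph{$k$-clean} if $\Phi(v,M_k)\le\alpha^2g(v)$ and $\Phi(v,F_k)\le\alpha$. Since $\Phi(v,v)\ge1$, such a node lies in neither $M_k$ nor $F_k$. A $0$-clean node is $k$-clean for every $k$.

\begin{lemma}\label{lem:sample}
Fix the levels above $k$, and let $v\notin S_{k+1}$. \texttt{Sample}$(v,k,n_0)$ takes time $O(n_0J^2/\alpha)$, and its output $Y\ge0$ satisfies $\E Y\le g(v)$. If $v$ is $k$-clean, then for every $a>0$,
\[
\Pr[|Y-g(v)|\ge a]\le\frac1{100}+\frac{70J\,2^kg(v)}{n_0a^2}.
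\]
\end{lemma}

\begin{proof}
The time bound follows from the abort rule. Let $N$ be the number of hits from one initial particle and its descendants, without aborting.

Consider an ordinary walk from $v$. Its \emph{record} is the maximum of $k$ and the levels seen so far. Let $\mu_j(u)$ be its expected number of visits to $u$ while the record is $j$. Let $\nu_j(w)$ be the probability that the record first takes the value $j$ at the node $w$; in particular $\nu_k$ is the point mass at $v$. For $j>k$ and $\lev(w)=j$, we have $\nu_j(w)=\sum_{i<j}\sum_u\mu_i(u)P(u,w)$. By induction on $j$, the expected number of type-$j$ particles starting at $w$ is therefore $2^{j-k}\nu_j(w)$, and they visit $u$ a total of $2^{j-k}\mu_j(u)$ times in expectation. Since $\sum_j\mu_j(u)=\Phi(v,u)$, we get $\E N=g(v)/2^k$. Aborting only lowers the output, so $\E Y\le g(v)$.

For $u\notin S_{j+1}$, put $c_j(u)=b(u)+\sum_{w\in S_{j+1}}P(u,w)g(w)\le g(u)$. The expected sum of $c_j$ along a type-$j$ particle started at $u$ is $g(u)$. Hence
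\begin{equation}\label{eq:flow}
\sum_u\mu_j(u)c_j(u)=\sum_w\nu_j(w)g(w)\le g(v),
\end{equation}
where the middle sum is the expected amount of $b$ collected from the time the record becomes $j$.

We count ordered pairs of distinct hits by their last common ancestor. Given the trajectory $u_0,u_1,\dots$ of a type-$j$ particle, its hits and children form a Poisson process. The expected number of pairs assigned to this particle is thus
\[
\Bigl(2^{-j}\sum_ic_j(u_i)\Bigr)^2\le2\cdot4^{-j}\sum_ic_j(u_i)\sum_{i'\ge i}c_j(u_{i'}).
\]
Given the trajectory up to time $i$, the inner sum has mean $g(u_i)$. Summing over all particles,
\[
\E[N(N-1)]\le2^{1-k}\sum_{j,u}\mu_j(u)c_j(u)\frac{g(u)}{2^j}.
\]
Now let $v$ be $k$-clean. By \eqref{eq:notmissed} and \eqref{eq:flow}, the nodes $u\notin M_k$ contribute at most $16(J+1)g(v)$ to the sum. The others contribute at most $\alpha^{-2}\Phi(v,M_k)\le g(v)$. So $\E N^2\le70Jg(v)/2^k$.

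The expected number of particles is $1+\sum_{j>k}\sum_w2^{j-k}\nu_j(w)$. Split this sum according to whether $w$ is false. By \eqref{eq:flow} and the bound $g(v)\le16\cdot2^k$, it is at most
\[
1+16Jg(v)/2^k+2^J\Phi(v,F_k)\le256J+3.
\]
Each particle makes at most $1/\alpha$ visits in expectation, and $\E N\le16$. So the expected size is at most $400J/\alpha$ per initial particle, and we abort with probability at most $1/100$. Chebyshev's inequality finishes the proof.
\end{proof}

We record what this says about a test of $u$ in stage $k$, conditional on everything before it. Put $\theta=g(u)/2^k$. By Markov's inequality, each call returns at least $2^k$ with probability at most $\theta$. Hence
\begin{equation}\label{eq:false}
\Pr[\text{accept}]\le(4\theta)^{h/2}\le16\,\theta\,2^{-h}\qquad\text{if }\theta<1/16 .
\end{equation}
If $u$ is $k$-clean and $\theta\ge2$, apply Lemma~\ref{lem:sample} with $a=g(u)/2$. Each call returns at least $2^k$ with probability at least $3/4$, so Hoeffding's inequality gives
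\begin{equation}\label{eq:true}
\Pr[\text{reject}]\le e^{-h/8}.
\end{equation}

\begin{lemma}\label{lem:probe}
Let $y=\min\{1,x\Phi(u,u)\}$. \texttt{Probe}$(u,x)$ succeeds with probability between $y/16$ and $y$, and takes expected time $O(1+Jy/\alpha)$.
\end{lemma}

\begin{proof}
Write $f=\Phi(u,u)\le1/\alpha$. Let $N_u$ be the number of visits to $u$ if the walk is run until it stops, so $\E N_u=f$. Success requires $\xi\le xN_u$, which has probability at most $xf$. The probe takes at most $N_u/(\alpha K)$ steps, and $\Pr[K=i]\le x$ for each $i$. Its expected number of steps is thus at most $(xf/\alpha)\sum_{i\le1/\alpha}1/i$, and it is also at most $1/\alpha$.

For the lower bound, generate the walk from independent excursions, each ending with a return to $u$ or a stop. An excursion stops with probability $1/f$. By Wald's identity, the excursion lengths $T_i$ have mean $1/(\alpha f)$. Doob's maximal inequality for averages of i.i.d.\ nonnegative variables gives
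\[
\Pr\Bigl[\sup_i\frac{T_1+\dots+T_i}{i}>\frac1{\alpha K}\Bigr]\le\frac Kf .
\]
One of the first $K-1$ excursions stops with probability at most $K/f$. So the probe succeeds with probability at least $1/2$ if $K\le f/4$, and it always succeeds if $K=1$. Finally, $\Pr[K\le\max\{1,\lfloor f/4\rfloor\}]\ge\min\{1,xf/8\}$.
\end{proof}

\begin{lemma}\label{lem:clean}
Every fixed node is $0$-clean with probability at least $99/100$.
\end{lemma}

\begin{proof}
Let $\beta_k=\max_v\Pr[v\in M_k]$ and $\gamma_k=\max_v\Pr[v\text{ is not $k$-clean}]$. Note that $\beta_J=0$. A walk from $v$ reaches $\{g\ge1\}$ with probability at most $g(v)$, so $\Phi(v,\{g\ge1\})\le g(v)/\alpha$. Missed nodes lie in this set. By \eqref{eq:false}, a node is false with probability at most $J2^{-h}$. Markov's inequality and $J\le1/\alpha$ now give
\begin{equation}\label{eq:gamma}
\gamma_k\le\alpha^{-3}(\beta_k+2^{-h}).
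\end{equation}

Fix $k\ge1$ and a node $v$ with $g(v)>8\cdot2^k$. We bound the probability that $v$ is missed in stage $k$. Below, $S_k$ and $\score$ refer to the end of that stage. Let $U=\{u:g(u)\ge2\cdot2^k\}$. Take a walk $X$ from $v$, independent of the algorithm, and let $T$ be its total number of visits. Let $\tau$ be the first time at which it has stopped or lies outside $U\setminus S_k$. Put $Z=\sum_{i<\tau}\score(X_i)$.

\emph{If $v$ is missed, then $Z$ is often large.} Suppose that $v$ is $k$-clean and $v\notin S_k$. With $g=0$ after stopping, we have $g(v)=\E_X[\sum_{i<\tau}b(X_i)+g(X_\tau)]$. If $X_\tau\notin U$, then $g(X_\tau)<2\cdot2^k$. If $X_\tau\in S_k\setminus M_k$, then $g(X_\tau)\le16\cdot2^{\lev(X_\tau)}$ by \eqref{eq:notmissed}. Moreover,
\[
\E_X\bigl[2^{\lev(X_\tau)};\,X_\tau\in S_k\bigr]=\E_X\sum_{i<\tau}\sum_{w\in S_k}P(X_i,w)2^{\lev(w)} .
\]
Therefore
\[
8\cdot2^k<g(v)\le2\cdot2^k+16\,\E_XZ+\Phi(v,M_k)/\alpha .
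\]
The last term is at most $1$, so $\E_XZ>5\cdot2^k/16$. It follows that $\E_X[Z;\,Z>2^k/4]\ge1/8$. Since $Z\le3T/\alpha$, we have $\E_XZ^2\le18\alpha^{-4}$. By Cauchy--Schwarz, $\Pr_X[Z>2^k/4]\ge\alpha^4/1152$. Averaging over the algorithm,
\begin{equation}\label{eq:miss}
\Pr[v\text{ is missed in stage }k]\le\gamma_k+1152\,\alpha^{-4}\Pr[Z>2^k/4].
\end{equation}

\emph{But $Z$ is rarely large.} If $Z>2^k/4$, then one of the following three events occurs.
\begin{enumerate}
\item The walk visits some node $u$ more than $h\Phi(u,u)$ times. Given that $u$ is visited, the number of visits is geometric with mean $\Phi(u,u)$. So this event has probability at most $e^{1-h}/\alpha$.
\item Some node of $U$ on the walk is tested and rejected in stage $k$. By \eqref{eq:true}, this has probability at most $(\gamma_k+e^{-h/8})/\alpha$.
\item For the node set $A$ of some prefix of the walk, no probe at a node of $A$ succeeds in stage $k$, yet $A\cap S_k=\emptyset$ and $\sum_{u\in A}\Phi(u,u)\score(u)>2^k/(4h)$.
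\end{enumerate}
To bound the third event, fix $X$ and the prefix. On this event, each $u\in A$ ends the stage with $\last(u)\ge\score(u)/2$. Let $p_1,p_2,\dots$ be the conditional success probabilities of the successive probes at nodes of $A$ in this stage. By Lemma~\ref{lem:probe}, they sum to at least $128h^2\cdot\frac1{16}\cdot\frac1{8h}=h$. Since $(1-p)e^p\le1$, the process $e^{p_1+\dots+p_i}\mathbf 1[\text{the first $i$ probes fail}]$ is a supermartingale. So the event has probability at most $e^{-h}$ for this prefix. There are $1/\alpha$ prefixes in expectation.

Substituting these bounds and \eqref{eq:gamma} into \eqref{eq:miss} gives
\[
\beta_{k-1}=O\bigl(\alpha^{-8}(\beta_k+e^{-h/8})\bigr).
\]
Hence $\beta_0\le2^{O(J^2)}e^{-h/8}$. By \eqref{eq:gamma} and the choice of $h$, we get $\gamma_0\le1/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Write $\pi=\pi_s(t)$ and suppose that $s$ is $0$-clean. Then $s$ is not false, so $r2^{\lev(s)}\le r+16\pi$. By Lemma~\ref{lem:sample} and \eqref{eq:g}, an estimate of $\pi$ using $n_0$ initial particles errs by $a$ or more with probability at most
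\[
\frac1{100}+\frac{70J(r+16\pi)\pi}{n_0a^2}.
\]
If $\pi\ge\epsilon\delta$, take $n_0=n_1$ and $a=\pi/2$. This shows that $\tilde\pi\ge\pi/2$ except with probability $2/100$, and then $\lambda\ge\min\{1,\pi/\delta\}$. If $\pi<\epsilon\delta$, this bound on $\lambda$ always holds. The bound implies
\[
\frac{(r+16\pi)\pi}{\max\{\pi,\delta\}^2}\le\lambda\,(r/\delta+16\lambda).
\]
Taking $n_0=n_2$ and $a=\epsilon\max\{\pi,\delta\}$ then gives \eqref{eq:goal} except with probability $2/100$. With Lemma~\ref{lem:clean}, one run fails with probability at most $1/20$. The median therefore fails with probability at most $\pfail$.
\end{proof}

\head{Running Time Analysis}

\begin{theorem}\label{thm:time}
For every graph and source, and a uniformly random target, \texttt{Branching-PPR} has expected running time
\[
O\left(\Bigl(Q+\frac{\min\{1,1/(n\delta)\}}{\alpha\epsilon^2}\Bigr)\log^{O(1)}(1/\alpha)\,\log(1/\pfail)\right).
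\]
The term added to $Q$ is at most $Q$ if $\epsilon^2(1+\alpha\dbar)\ge\min\{\delta,1/n\}$, and in particular if $\epsilon\ge n^{-1/2}$.
\end{theorem}

The last condition is weaker than the hypothesis $r_{\max}>2e\delta/(\alpha\epsilon)$ of \cite{LBG}. At the value $r_{\max}\le\epsilon\sqrt{\dbar\delta}$ that balances their two phases, that hypothesis forces $\delta<\alpha^2\epsilon^4\dbar$.

\begin{proof}
We bound one run, and write $O^*$ to hide powers of $J$. Define
\[
B_t=1+\frac1r\sum_v\pi_v(t)\bigl(\din(v)+1/\alpha\bigr).
\]
We first show that Steps 1 and 2 take expected time $O^*(B_t)$.

\emph{Pushes and scans.} Step 1 takes time $O(B_t)$, which also bounds the size of the support of $b$. By \eqref{eq:false}, a node $w$ receives level $k$ with probability at most $16g(w)/2^k$. Since $g(w)\le\pi_w(t)/r$, the expected number of scanned edges is $O(B_t)$. Within a stage, each round can be charged to a separate scanned edge or node in the support of $b$. So the bookkeeping, including constant time per probe, costs $O^*(B_t)$.

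\emph{Probes and tests.} Fix a stage $k$ and a node $u$. Let $y(u)=\min\{1,\Phi(u,u)\score(u)/2^k\}$, using the score at the end of the stage. The values of $x$ in successive rounds at $u$ at least double, and $x\Phi(u,u)\le3/\alpha^2$. So the quantities $\min\{1,x\Phi(u,u)\}$ sum to $O(Jy(u))$ over these rounds. A test takes time $O^*(1/\alpha)$ and requires a successful probe. By Lemma~\ref{lem:probe}, the probe steps and the test at $u$ take expected time $O^*(\E y(u)/\alpha)$.

We claim that $\E y(u)=O(g(u))$. This is clear if $g(u)\ge2^k/32$, so assume otherwise. A walk from $w$ collects at least $g(w)-g(u)$ in expectation before it first visits $u$. Splitting a walk from $u$ into excursions therefore gives
\[
g(u)\ge\Phi(u,u)\Bigl(b(u)+\sum_wP(u,w)\max\{0,g(w)-g(u)\}\Bigr).
\]
If $w\in S_k$ is not false, then $2^{\lev(w)}\le16g(w)\le32(g(w)-g(u))$. So these nodes and $b(u)$ together contribute at most $32g(u)$ to $\Phi(u,u)\score(u)$. By \eqref{eq:false}, the expected contribution of the false nodes is at most
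\[
\alpha^{-1}\,16J2^{-h}\sum_wP(u,w)g(w)\le g(u).
\]
This proves the claim. Summing over $u$ and $k$ gives $O^*(B_t)$.

\emph{Averaging over the target.} Since $\sum_t\pi_v(t)=1$, the average of $B_t$ is $1+(\dbar+1/\alpha)/r=1+Q$. Steps 3--5 take time $O^*((n_1+n_2)/\alpha)$. Lemma~\ref{lem:sample} gives $\E\tilde\pi\le\pi_s(t)$, and the average of $\pi_s(t)$ is $1/n$. Put $\mu=\min\{1,1/(n\delta)\}$. Averaging over $t$ as well, we have $\E\lambda\le3\kappa$ and $\E\lambda^2\le2\epsilon^2+4\mu$. Using $\epsilon\le\kappa$, these steps cost
\[
O^*\Bigl(\frac1\alpha+\frac{r\kappa}{\alpha\epsilon^2\delta}+\frac{\mu}{\alpha\epsilon^2}\Bigr).
\]
The middle term equals $Q$, and the first is at most $Q$. Since $\mu\le\kappa$, the last is at most $Q$ whenever $\mu\delta\le\epsilon^2(1+\alpha\dbar)$.
\end{proof}

\head{Extensions}

Both theorems extend to a source distribution $\sigma$ that we can sample and evaluate in constant time. Add a node $s^*$ with an edge of weight $\sigma(v)$ to each $v$. In-degrees grow by at most one, and $\pi_{s^*}(t)=(1-\alpha)\pi_\sigma(t)$. It suffices to run the algorithm from $s^*$ with threshold $\delta/2$.

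\section{Lower Bounds}\label{sec:lower}

We now show that $Q$ is the right bound. The graphs in this section are unweighted and have no parallel edges, though self-loops are allowed. A \emph{query} returns the in-degree, the out-degree, the $i$th in-neighbor or the $i$th out-neighbor of any node the algorithm names. In particular, the algorithm may sample random nodes.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C_1$ with the following property. Let $2\le\dbar\le n/4$, and consider an algorithm that achieves \eqref{eq:goal} with probability at least $2/3$ on all inputs. On some graph with $n$ nodes and $m=\dbar n$ edges, and some source, its expected number of queries for a uniformly random target is
\begin{itemize}
\item $\Omega(Q)$, if $\alpha\dbar\ge1/10$ and $C_1\dbar\le Q\le m$;
\item $\Omega(Q/\log^2(1/\alpha))$, if $\alpha\dbar<1/10$ and $C_1\alpha^{-2}\le Q\le\alpha n$.
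\end{itemize}
\end{theorem}

For $\delta=1/n$ we have $Q=\sqrt{n(1+\alpha\dbar)}/(\alpha\epsilon)$. One of the two cases then applies whenever $\dbar\ge2$ and both $n/\dbar$ and $\alpha^4\epsilon^2n$ exceed a large constant. The theorem concerns \eqref{eq:goal}, the guarantee used in \cite{BJTWY,CWY}. Below the threshold, \cite{LBG} asks only for the weaker error bound $2e\delta$.

We first reduce the theorem to building the part of the graph near the targets. We then build that part in each case.

\subsection{Hiding Edges Between the Source and the Targets}

A \emph{receiver} is a graph $H$ containing $\Gamma$ disjoint groups of $R$ targets each, with a parameter $q\le(\Gamma R)^2$ and a distribution of \emph{ports} for each group. A port consists of an edge $(c,x)$, where $c$ has no in-edges, and a possibly empty \emph{rewiring}, which redirects some non-port edges to $x$. A port \emph{affects} a query if the query reads a list entry of $(c,x)$, or is made at an endpoint of an edge that the rewiring removes or adds. Some pairs of ports, including all pairs with the same edge, are declared to \emph{interfere}. We require three properties.
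\begin{itemize}
\item[(P1)] Apply the rewirings of any set of pairwise non-interfering ports. For each of these ports, $\pi_x(t)\in[1/(4R),1/R]$ for the targets $t$ of its group, and $\pi_x(t)=0$ for all other targets.
\item[(P2)] A random port of any group affects any fixed query with probability at most $3/q$.
\item[(P3)] Draw one port for each group. In expectation, at most $1/R$ of their edges have a given node as an endpoint, and at most $2\Gamma/(\alpha q)$ of them interfere with a given port.
\end{itemize}

\begin{lemma}\label{lem:plant}
There is an absolute constant $C_0$ with the following property. Let $2\le\dbar\le n/4$, and let $H$ be a receiver with at most $n/20$ nodes and $m/20$ edges. Suppose that
\[
1/\alpha\le q\le m/100\qquad\text{and}\qquad w:=\frac1{\alpha qR}\ge\frac{C_0\epsilon^2\delta}{\kappa}.
\]
Then every algorithm as in Theorem~\ref{thm:lower} makes $\Omega(q\,\Gamma R/n)$ expected queries, for a uniformly random target, on some graph with $n$ nodes and $m$ edges.
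\end{lemma}

\begin{proof}
Let $\eta$ be a small absolute constant, $C_0=2/\eta^3$ and $L=\lceil\sqrt q\rceil$. The \emph{base graph} contains $H$, a disjoint copy $H'$, and a complete digraph with loops on $A\cup A'$, where $|A|=|A'|=L$. The source $s$ has an edge to every node of $A\cup A'$. These parts use at most $n/2$ nodes and $m/2$ edges. A separate component brings the totals to $n$ and $m$.

An \emph{item} for a group consists of a random port $(c,x)$, a uniformly random edge $(a,a')\in A\times A'$, and a fair coin. To install the item, apply its rewiring in both $H$ and $H'$. Then replace $(a,a')$ and $(c,x)$ by $(a,x)$ and $(c,a')$, keeping all list positions. This swap uses the port in $H$ if the coin is $1$, and its copy in $H'$ otherwise. The item \emph{affects} a query if its port does so in either copy, or if the query reads an entry of $(a,a')$. A fixed query is affected with probability at most $4/q$.

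Suppose that $I\le\alpha q$ items are installed, with non-interfering ports, distinct edges $(a,a')$, and no parallel edges created. Let $\nu$ be the expected number of visits to $\{s\}\cup A\cup A'$ by a walk from $s$. All edges into $A$ are intact, so each new edge $(a,x)$ is crossed with the same probability $\phi=(1-\alpha)^2\nu/(4L^2)$. The walk never returns after crossing one, so $\alpha\nu+I\phi=1$. Thus
\[
\phi=\frac1{4\alpha L^2/(1-\alpha)^2+I}\in\Bigl[\frac1{65\alpha q},\frac1{4\alpha q}\Bigr].
\]
By (P1), for a target $t$ of $H$, the value $\pi_s(t)$ is a sum over the installed items of its group that have coin $1$. Each term lies in $[w/260,w]$ and does not depend on any coin.

Let $t$ be uniform among the $\Gamma R$ targets of $H$. Assume for contradiction that on every graph of this form the algorithm makes at most $\eta^2q$ expected queries. Halt it after $\eta q$ queries. On each such graph this happens with probability at most $\eta$. Put $\theta=\epsilon\delta/w$.

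\emph{Case 1: $\theta<1/520$.} In the base graph $\pi_s(t)=0$, so with probability at least $2/3-\eta$ the algorithm finishes in time and returns at most $\epsilon\delta$. Install one item for the group of $t$, with coin $1$. The run changes with probability at most $4\eta$. But now $\pi_s(t)>2\epsilon\delta$, so an output of at most $\epsilon\delta$ is wrong. The algorithm errs with probability at least $2/3-5\eta>1/3$, a contradiction.

\emph{Case 2: $\theta\ge1/520$.} Since $\theta\le\kappa/(C_0\epsilon)$, we have $\kappa>\epsilon$, and hence $n\delta\kappa\le1$. Let $K=\lceil\theta^2/\eta^2\rceil\le2\theta^2/\eta^2$. The assumption on $w$ gives
\begin{equation}\label{eq:K}
\epsilon\sqrt K\le\frac{2\kappa}{C_0\eta}\le\eta,
\qquad
\frac{\Gamma K}{\alpha q}=\Gamma RKw\le\frac{2n\delta\kappa}{C_0\eta^2}\le\eta .
\end{equation}
Draw $K$ independent items for each group. Two items \emph{conflict} if their ports interfere, or they share the edge $(a,a')$, or they share both $a$ and $x$, or they share both $c$ and $a'$. Install exactly the items that have no conflict. This set does not depend on the coins. By (P3), \eqref{eq:K} and $\Gamma R\ge\sqrt q$, a given item has a conflict with probability at most
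\[
\frac{2\Gamma K}{\alpha q}+\frac{\Gamma K}{L^2}+\frac{2K}{RL}\le5\eta .
\]

Fix an item of the group of $t$, and run the halted algorithm on the graph built from all the other items. This run is independent of the item, so it makes an affected query with probability at most $4\eta$. If it makes none and the item has no conflict, then the true run is identical. Call the item \emph{free} if it is installed and the true run makes no query that it affects. Each item of the group is free with probability at least $1-9\eta$. So with probability at least $1-18\eta$, at least $K/2$ of them are free.

Condition on $t$, all ports, all edges $(a,a')$, the algorithm's random bits, its query answers, and the coins of all items that are not free. The output is now fixed, while the coins of the free items remain independent and fair. Since $\pi_s(t)\le Kw$, a correct output confines $\pi_s(t)$ to a fixed interval of length $2\epsilon(Kw+\delta)$.

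We use Erd\H{o}s's form of the Littlewood--Offord lemma \cite{Erdos}: a uniformly random subset sum of $k$ numbers, each at least $z>0$, falls in a given half-open interval of length $z$ with probability at most $k^{-1/2}$. If at least $K/2$ items are free, the output is thus correct with probability at most
\[
\bigl(520\,\epsilon(K+\delta/w)+1\bigr)\sqrt{2/K}=O\Bigl(\epsilon\sqrt K+\frac{\theta+1}{\sqrt K}\Bigr)=O(\eta).
\]
So the halted algorithm succeeds with probability $O(\eta)$, although it must succeed with probability at least $2/3-\eta$. This is again a contradiction.

The targets of $H$ form a $\Gamma R/n$ fraction of all nodes, which gives the stated bound.
\end{proof}

In the two constructions below, $c_0$ is a small absolute constant, and $C_1$ is large in terms of $c_0$. In both, each group has a \emph{hub} with an edge to each of its $R$ targets, and the only out-edge of a target is a self-loop.

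\subsection{Dense Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, first case]
Put
\[
D=\lceil c_0\dbar\rceil,\qquad R=\lfloor c_0Q/\dbar\rfloor,\qquad\Gamma=\lfloor c_0n/R\rfloor,\qquad q=RD.
\]
The range of $Q$ ensures $1\le R\le c_0n$. Hence $c_0n/2\le\Gamma R\le c_0n$ and $D\le\Gamma R$.

Give each group $R$ \emph{entry} nodes, each with a single out-edge to the hub. Add a $D$-regular bipartite graph directed from $\Gamma R$ new nodes to the entry nodes. A port is a uniformly random one of the $q$ edges into the group's entry nodes, with no rewiring. Two ports interfere only if they are the same edge.

Property (P1) holds with $\pi_x(t)=(1-\alpha)^2/R$. Properties (P2) and (P3) hold because each edge is chosen with probability $1/q$ and each endpoint lies on $D$ such edges. The receiver has $O(c_0n)$ nodes and $O(c_0m)$ edges. Also $1/\alpha\le c_0^2Q/2\le q\le c_0m$. Finally, since $D\le\dbar$ and $1/\alpha\le10\dbar$,
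\[
w=\frac1{\alpha R^2D}\ge\frac{\dbar}{c_0^2\alpha Q^2}\ge\frac1{11c_0^2}\cdot\frac{\epsilon^2\delta}{\kappa}.
\]
Lemma~\ref{lem:plant} gives $\Omega(Q)$.
\end{proof}

\subsection{Sparse Graphs}

Here we hide a node $x$ that reaches the group with probability only $2^{-\ell}$ in the base graph. The rewiring sends every failed attempt back to $x$, which raises this probability to a constant. Rare failures are sent back from a random point of a long path, and common failures from a random point of a short one. This makes the rewiring hard to find while keeping the total walk length below $1/\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, second case]
We have $\alpha<1/20$. Let $\ell\ge1$ be the largest integer with $2^\ell(2\ell+2)\le1/(2\alpha)$. Then $\ell=\Theta(\log(1/\alpha))$ and $2^\ell=\Theta(1/(\alpha\ell))$. Put
\[
\rho=\lfloor c_0\alpha Q/2^\ell\rfloor\ge1,\qquad R=\rho2^\ell,\qquad q=\rho4^\ell=\Theta(c_0Q/\ell).
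\]

\emph{The graph.} A \emph{component} has $4^\ell$ groups, indexed by pairs $(u,v)$ with $u\in\{0,1\}^\ell$ and $0\le v<2^\ell$. It also has $\rho$ identical \emph{blocks}, which share the hubs of these groups. We write $\oplus$ for bitwise exclusive or, and always reduce the coordinate $v$ modulo $2^\ell$. A block has two parts.
\begin{itemize}
\item \emph{Layers} $i=0,\dots,\ell$. Layer $i$ has nodes $(i,z,u,v)$ with $0\le z<2^{\ell+i}$, $u\in\{0,1\}^{\ell-i}$ and $0\le v<2^\ell$. For $i\ge1$ and each bit $\beta$, this node has an edge to
\[
\bigl(i-1,\ \lfloor z/2\rfloor,\ (\beta,u),\ v\oplus\beta z\bigr).
\]
Each node of layer $\ell$ has a private in-neighbor with no other edges.
\item \emph{Paths} of heights $j=0,\dots,\ell$. For $0\le y<2^{\ell-j}$ and each group $(u,v)$, the path $[j,y,u,v]$ has $2^j$ nodes. The path $[0,y,u,v]$ is the layer-$0$ node $(0,y,u,v)$. For $j<\ell$, the last node of $[j,y,u,v]$ has an edge to the first node of $[j+1,\lfloor y/2\rfloor,u,v]$. For $j=\ell$, it has an edge to the hub of $(u,v)$.
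\end{itemize}
A component has $4^\ell R$ targets and $O(\ell4^\ell R)=O(c_0Q/\alpha)=O(c_0n)$ nodes and edges. Let $H$ consist of as many disjoint components as fit within $n/20$ nodes and $n/20$ edges. Then $\Gamma R=\Omega(n/\ell)$, $\Gamma\ge4^\ell$ and $q\le\Gamma R$.

\emph{The ports.} Let $x$ be a layer-$\ell$ node with coordinates $z$ and $v^*$, and put $z_i=\lfloor z/2^{\ell-i}\rfloor$. For $u'\in\{0,1\}^\ell$, \emph{route $u'$} starts at $x$ and chooses the bit $u'_i$ at layer $i$. It then passes through the paths
\[
[j,\lfloor z_0/2^j\rfloor,u',v'],\qquad j=0,\dots,\ell,\qquad\text{where }v'=v^*\oplus\bigoplus_{i=1}^{\ell}u'_iz_i .
\]
To draw a port for the group $(u,v)$, choose a block of its component and a value $z$ uniformly. There are $q$ choices. Choose the unique $v^*$ for which route $u$ ends at the hub of $(u,v)$. The port edge is the edge into the resulting node $x$.

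For each $u'\ne u$, let $i$ be the largest index with $u'_i\ne u_i$. Choose a uniformly random node of the height-$(\ell-i)$ path on route $u'$, and \emph{cut} it by redirecting its out-edge to $x$. These cuts form the rewiring. The port \emph{uses} all paths of route $u$, and the paths of each other route up to and including its cut. Two ports interfere if they use a common path. Ports with the same $x$ share their height-$0$ paths, so they interfere.

\emph{Property (P1).} Non-interfering ports do not change the routes of this port before their cuts. Ignore stopping for now. An attempt from $x$ takes $\ell$ steps through the layers. With probability $2^{-\ell}$ it follows route $u$, and reaches a uniform target of the group in $2^{\ell+1}$ more steps. With probability $2^{-(\ell-i+1)}$ it first deviates at layer $i$, and returns to $x$ within $2^{\ell-i+1}$ more steps. An attempt thus has mean length at most $2\ell+2$. By Wald's identity, the expected time to reach a target is at most $2^\ell(2\ell+2)\le1/(2\alpha)$. So the walk gets there before stopping with probability at least $1/2$, and it can reach no other group.

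\emph{Property (P2).} Fix the group $(u,v)$ and a path $[\ell-i,y,u',v']$ with $i\ge1$. The port can cut this path only if $i$ is the largest index where $u'$ and $u$ differ, and
\[
y=\lfloor z_i/2^\ell\rfloor,\qquad
v'\oplus v\equiv z_i\oplus\bigoplus_{k<i:\ u'_k\ne u_k}\lfloor z_i/2^{i-k}\rfloor\pmod{2^\ell}.
\]
The first equation fixes the top $i$ bits of $z_i$. The second then fixes its other $\ell$ bits, one at a time from the highest to the lowest. So the path is cut with probability at most $1/(\rho2^{\ell+i})$, and each of its $2^{\ell-i}$ nodes is cut with probability at most $1/q$. A path node follows at most two other path nodes, and hubs are never affected. A given layer-$\ell$ node equals $x$ with probability at most $1/q$. This proves (P2).

\emph{Property (P3).} For a given layer-$\ell$ node and each $u$, exactly one $v$ lets the group $(u,v)$ choose that node. So it is chosen $2^\ell/q=1/R$ times in expectation, as is its private in-neighbor.

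A port of $(u,v)$ uses the height-$j$ path on route $u'$ exactly when $u'$ agrees with $u$ at all indices above $\ell-j$. So a port uses fewer than $2^{\ell+1}$ paths. Conversely, fix a path $[j,y,u',v']$. There are $2^{\ell-j}$ compatible values of $u$. For each, the block and $z$ are compatible with probability $1/(\rho2^{\ell-j})$, and they then determine $v$. So the path is used $1/\rho$ times in expectation. The expected number of ports interfering with a given one is therefore at most
\[
2^{\ell+1}/\rho=2\cdot8^\ell/q\le2\Gamma/(\alpha q).
\]

\emph{The parameters.} The range of $Q$ gives $1/\alpha\le q\le m/100$. Since $\alpha2^\ell\le1$, $R\le c_0\alpha Q$ and $\alpha\dbar<1/10$,
\[
w=\frac1{\alpha2^\ell R^2}\ge\frac1{c_0^2\alpha^2Q^2}\ge\frac1{2c_0^2}\cdot\frac{\epsilon^2\delta}{\kappa}.
\]
Lemma~\ref{lem:plant} gives $\Omega(q/\ell)=\Omega(Q/\log^2(1/\alpha))$.
\end{proof}

\section{Related Work}

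\noindent\textbf{PPR estimation in directed graphs.}
\texttt{Bidirectional-PPR} \cite{LBG} improved on \texttt{FAST-PPR} \cite{FAST}, and our Step 1 is its reverse phase with a coarser threshold. Kwok, Wei and Yang \cite{KWY} adapt the method to diagonally dominant linear systems. Bertram et al.\ determine the complexity for constant $\alpha$ and $\epsilon$ \cite{BJTWY}, and give an algorithm with instance-optimality guarantees in the same setting \cite{Inst}. For constant $\alpha$ and $\epsilon$, our lower bound reduces to their $\Omega(\sqrt{\dbar/\delta})$. The degree can also be partly avoided with stronger access to the graph, such as in-neighbor lists sorted by out-degree, together with adjacency queries in the single-pair case \cite{RBS,BJTWY}. Our algorithm needs neither, and our lower bounds do not address those models.

\medskip\noindent\textbf{Small teleport probability in undirected graphs.}
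Cui, Wei and Yang \cite{CWY} improve the dependence of local push on $\alpha$ from $1/\alpha$ to $1/\sqrt\alpha$, and apply this to single-pair estimation. Li, Xu, Yang and Zhou \cite{LXYZ} remove the dependence from the push primitive, working with idealized linear-system solves. Both rely on solvers for symmetric systems, so they do not apply to directed graphs.

\medskip\noindent\textbf{Techniques.}
The particles are a form of multilevel splitting, a classical method for simulating rare events \cite{KH,GHSZ}. Crediting a walk for its proximity to a set explored from the target appears in \cite{FAST} and in the work of Bressan, Peserico and Pretto \cite{BPP}. Hiding a degree-preserving edge swap is a standard device for query lower bounds; see \cite{BJTWY} for its use with PPR. To our knowledge, the use of return probes to find the levels, and the sparse receiver, are new.

\end{document}
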